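\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\barstar}{\mathbin{\bar{*}}}
\newcommand{\tr}{\triangleright}
\newcommand{\bartr}{\mathbin{\bar{\triangleright}}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Irr}{Irr}

\title[The extent of the quandary]{The extent of the quandary: Borel completeness of nonabelian algebras and a dichotomy for racks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brooke-Taylor and Miller proved that isomorphism of countable quandles is Borel complete. We show that the same holds for every quasivariety of algebras, in any countable signature, that has a nonabelian member. We then determine exactly which varieties of racks and quandles, and which quasivarieties of keis, are Borel complete. All the others are smooth, and in the case of quandles and keis they have only countably many countable members up to isomorphism.
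\end{abstract}

\maketitle

\section{Introduction}

Conjugation in a group, point reflection in a symmetric space, and the passage of one strand of a knot under another all obey the law $a*(b*c)=(a*b)*(a*c)$. An algebra satisfying this law is called left distributive. It is a rack if its left multiplications are bijective, a quandle if it is also idempotent, and a kei if in addition its left multiplications are involutions. Quandles owe their prominence to Joyce \cite{Joy}, who used them to classify tame knots. In this paper we ask which identities make the classification of quandles themselves tractable. After reviewing earlier work, we collect definitions in Section~\ref{prelims}, prove a theorem about arbitrary algebras in Section~\ref{nonab}, apply it to racks in Section~\ref{racks}, and close with some remarks and a question.

The difficulty of a classification problem can be measured by Borel reducibility, introduced by Friedman and Stanley \cite{FS}. The smooth classes, whose members are classified by real numbers, are near the bottom of this scale. The Borel complete classes, whose isomorphism problem is as hard as that of any class of countable structures, are at the top. Brooke-Taylor and Miller \cite{BM} showed that keis are Borel complete, and with them quandles, racks and left distributive algebras. They treated Laver's two-operation algebras satisfying $\Sigma$ by a separate argument. With Calderoni \cite{BCM} they went on to show that embeddability of countable quandles is a complete analytic quasi-order.

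Many other classes of algebras are Borel complete, each by a construction suited to that class. They include nilpotent groups of class two, by a construction of Mekler \cite{Mek,FS}; Boolean algebras, by Camerlo and Gao \cite{CG}; torsion-free abelian groups, by Paolini and Shelah \cite{PS}; and Steiner triple systems, by Ma and Song \cite{MS}. The closest general result that we know of is due to Laskowski and Ulrich \cite{LU}: the modules over a countable commutative ring either are Borel complete or have only countably many countable isomorphism types. For arbitrary algebras, earlier work concerns the coarser question of how many models there are. Baldwin and McKenzie \cite{BMc} related this number to abelianness in the sense of universal algebra. Hart, Starchenko and Valeriote \cite{HSV} proved that a variety with few countable models is the varietal product of an affine variety and a combinatorial one.

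Our first result is that \emph{every quasivariety containing a nonabelian algebra is Borel complete} (Theorem~\ref{main}). In fact, graph isomorphism reduces continuously to isomorphism of Boolean powers of any one finitely generated nonabelian algebra. This contains all five cases of the theorem of Brooke-Taylor and Miller. It also contains the Borel completeness of class two nilpotent groups, Boolean algebras and Steiner triple systems, and its proof uses none of these results. The main point is that a Boolean power of such an algebra determines its Stone space up to local homeomorphism.

Our second result settles the question for every equational class of racks. \emph{A variety of racks is Borel complete unless each of its members is the product of a permutation rack and an affine quandle over one fixed finite principal ideal ring in which $1-t$ is invertible; in that case it is smooth} (Theorem~\ref{dichotomy}). The same is true of quasivarieties of keis. Moreover, every quasivariety of quandles that is not locally finite is Borel complete. The product decomposition resembles that of \cite{HSV}, but we derive it from the weaker hypothesis that Borel completeness fails. Once it is established, the theorems of Laskowski and Ulrich deal with the affine factor.

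\section{Preliminaries}\label{prelims}

An \emph{algebra} is a nonempty set with countably many finitary operations. A \emph{variety} is a class of algebras defined by identities. A \emph{quasivariety} is a class defined by universally quantified implications from finitely many equations to an equation. Quasivarieties are closed under subalgebras and products, and so contain their free algebras. Varieties are also closed under quotients.

\begin{defn}
An algebra $A$ is \emph{abelian} if for every term $\tau(x,\bar y)$, all $a,b\in A$ and all tuples $\bar c,\bar d$ from $A$,
\[
\tau(a,\bar c)=\tau(a,\bar d)\quad\text{implies}\quad\tau(b,\bar c)=\tau(b,\bar d).
\]
\end{defn}

For groups this is the usual notion. We shall work with a slight weakening of its negation. A \emph{primitive positive} (pp) formula is an existentially quantified finite conjunction of equations. For such a formula $\phi(x,\bar y)$ and $a\in A$, write $\phi(a,A)$ for the set of tuples $\bar b$ such that $\phi(a,\bar b)$ holds in $A$.

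\begin{defn}
A pp formula $\phi(x,\bar y)$ is \emph{separating} for $A$ if the sets $\phi(a,A)$, for $a\in A$, have a common element but are not all equal.
\end{defn}

If $\tau$ witnesses that $A$ is nonabelian, then $\tau(x,\bar u)=\tau(x,\bar v)$ is separating for $A$, since any tuple $(\bar c,\bar c)$ is a common element.

A \emph{Stone space} is a nonempty compact Hausdorff space with a base of clopen sets. For a Stone space $X$, the \emph{Boolean power} $A[X]$ is the subalgebra of $A^X$ consisting of the locally constant functions. We write $\hat a$ for the constant function with value $a$. Any finitely many elements of $A[X]$ are constant on the cells of a common finite clopen partition of $X$. Choosing witnesses cell by cell, we see that a pp formula holds of a tuple in $A[X]$ if and only if it holds in $A$ at every point of $X$.

We regard a \emph{rack} as an algebra $(Q,*,\barstar)$ in which each map $m_a\colon b\mapsto a*b$ is an automorphism of $(Q,*)$, with inverse $b\mapsto a\barstar b$. A \emph{quandle} is a rack satisfying $a*a=a$, and a \emph{kei} is a quandle satisfying $a*(a*b)=b$. Including $\barstar$ makes these classes varieties and does not affect their isomorphism problems.

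Two kinds of example will matter. A \emph{permutation rack} is a set with $a*b=\pi(b)$ for a fixed permutation $\pi$. It is a quandle only when $\pi$ is the identity, and is then called \emph{trivial}. For a module $M$ over $\Lambda=\Z[t,t^{-1}]$, the \emph{affine quandle} $\Aff(M)$ is $M$ with $a*b=(1-t)a+tb$. Translations of $M$ are automorphisms of $\Aff(M)$. We use the following theorem of Jedli\v cka, Pilitowska, Stanovsk\'y and Zamojska-Dzienio.

\begin{thm}[\cite{JPSZ}]\label{quasiaffine}
A quandle is abelian if and only if it embeds into an affine quandle.
\end{thm}

Turning to Borel reducibility, we give the members of a quasivariety with underlying set $\N$ the usual Polish topology, in which a basic open set prescribes finitely many values of the operations. Graphs on $\N$ are treated likewise. A \emph{reduction} between two such classes is a map $f$ such that $A\cong B$ if and only if $f(A)\cong f(B)$. A class is \emph{Borel complete} if every class of countable structures has a Borel reduction to it, or equivalently, if the class of graphs does \cite{FS}. It is \emph{smooth} if some Borel function into a Polish space is a complete isomorphism invariant. A smooth class is not Borel complete, since graph isomorphism is not Borel \cite{FS}.

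The following results of Laskowski and Ulrich are needed only at the end of Section~\ref{racks}.

\begin{thm}\label{modules}
Let $R$ be a countable commutative ring.
\begin{enumerate}
\item \textup{\cite[Theorems 1.1 and 1.2]{LU}} If $R$ is an Artinian principal ideal ring, there are only countably many countable $R$-modules up to isomorphism. Otherwise the class of $R$-modules is Borel complete.
\item \textup{\cite[Theorem 1.2]{LU2}} If the $R$-module $R$ has an infinite strictly descending chain of pp-definable subgroups, then the class of modules elementarily equivalent to the free module $R^{(\omega)}$ is Borel complete.
\end{enumerate}
\end{thm}

\section{Nonabelian Quasivarieties are Borel Complete}\label{nonab}

The argument has two halves. We first show that, for suitable $A$, the algebra $A[X]$ determines $X$ locally. We then associate to each graph $G$ a Stone space $X_G$ from whose local structure $G$ can be read off. The question of when $A[X]$ determines $X$ outright is a classical one; see Burris \cite{Bur}. Asking only for local information is what allows such a weak hypothesis on $A$.

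We locate the points of $X$ by means of a semilattice. A \emph{filter} of a meet-semilattice $L$ is a nonempty subset that is closed upwards and under meets. It is \emph{irreducible} if it is proper and is not the intersection of two strictly larger filters. Let $\Irr(L)$ be the set of irreducible filters. This set is nonempty when $|L|\geq2$: if $v\not\leq u$, then a filter maximal among those containing $v$ and omitting $u$ is irreducible. For a filter $F$ of $L$ and $x\in X$, put
\[
F_x=\{f\in L[X]\mid f(x)\in F\}.
\]

\begin{lemma}\label{filters}
For every meet-semilattice $L$ and Stone space $X$, the map $(F,x)\mapsto F_x$ is a bijection from $\Irr(L)\times X$ onto $\Irr(L[X])$.
\end{lemma}

\begin{proof}
If $\F$ is a filter of $L[X]$, then each $\F(x)=\{f(x)\mid f\in\F\}$ is a filter of $L$, and
\begin{equation}\label{stalks}
\F=\{f\in L[X]\mid f(x)\in\F(x)\text{ for all }x\in X\}.
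\end{equation}
Indeed, if $f$ lies in the right hand side, then near each point $f$ agrees with some member of $\F$. By compactness finitely many members suffice, and their meet lies below $f$.

Suppose $\F$ is irreducible. By \eqref{stalks}, $\F(x)\neq L$ for some $x$. Suppose also that $\F(y)\neq L$ for some $y\neq x$, and choose a clopen set $U$ containing $x$ but not $y$. Imposing the condition in \eqref{stalks} only on $U$, or only on $X\smallsetminus U$, gives two filters with intersection $\F$. The first is strictly larger than $\F$, because we may redefine a member of $\F$ on $X\smallsetminus U$ to take a constant value outside $\F(y)$. By symmetry so is the second, a contradiction. Hence $\F=F_x$ with $F=\F(x)$.

Now let $F$ be any proper filter of $L$. We have $F_x(x)=F$ and $F_x(y)=L$ for $y\neq x$, so $F_x$ determines both $F$ and $x$. By \eqref{stalks}, the filters containing $F_x$ are exactly the $F'_x$ with $F'\supseteq F$. So $F_x$ is irreducible if and only if $F$ is.
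\end{proof}

\begin{prop}\label{local}
Let $A$ be a finitely generated algebra with a separating formula, and let $X$ and $Y$ be Stone spaces with $A[X]\cong A[Y]$. Then $X$ has a finite partition into clopen sets, each homeomorphic to a clopen subset of $Y$.
\end{prop}

\begin{proof}
Let $\phi$ be separating for $A$. For an algebra $B$ of the same signature, let $L(B)$ be the semilattice, under intersection, of all sets
\[
\phi(b_1,B)\cap\dots\cap\phi(b_k,B)\qquad(k\geq1,\ b_1,\dots,b_k\in B).
\]
Put $L=L(A)$. Since $\phi$ is separating, $L$ has at least two members, and every member of $L$ is nonempty.

We first identify $L(A[X])$ with $L[X]$. For $f\in L[X]$, let $[f]$ be the set of tuples $\bar b$ from $A[X]$ with $\bar b(x)\in f(x)$ for all $x$. As the values of $f$ are nonempty, $f(x)=\{\bar b(x)\mid\bar b\in[f]\}$. So $f\mapsto[f]$ is injective, and it clearly preserves meets. Since $\phi$ is evaluated pointwise,
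\begin{equation}\label{box}
\bigcap_{i\leq k}\phi(b_i,A[X])=[f],\quad\text{where } f(x)=\bigcap_{i\leq k}\phi(b_i(x),A).
\end{equation}
Every $f\in L[X]$ arises in this way: choose the values of the $b_i$ separately on the finitely many fibres of $f$, repeating entries so that the same $k$ serves for each. This gives the identification.

An isomorphism $\rho\colon A[X]\to A[Y]$ therefore induces a semilattice isomorphism $\Theta\colon L[X]\to L[Y]$. By \eqref{box}, if $p=\bigcap_i\phi(a_i,A)\in L$, then
\[
\Theta(\hat p)(y)=\bigcap_i\phi\bigl(\rho(\hat a_i)(y),A\bigr).
\]

We now use finite generation. Choose a finite clopen partition $\mathcal V$ of $Y$ on whose cells $\rho(\hat a)$ is constant for each $a$ in a finite generating set of $A$. The functions constant on these cells form a subalgebra of $A[Y]$, so $\rho(\hat a)$ is constant on them for every $a\in A$. Hence so is $\Theta(\hat p)$ for every $p\in L$. In the same way there is a finite clopen partition $\mathcal U$ of $X$ on whose cells every $\Theta^{-1}(\hat p)$ is constant.

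By Lemma~\ref{filters}, $\Theta$ induces a bijection $\Psi\colon\Irr(L)\times X\to\Irr(L)\times Y$, where $\Psi(F,x)=(F',y)$ means that
\begin{equation}\label{psi}
f(x)\in F\iff\Theta(f)(y)\in F'\qquad\text{for all }f\in L[X].
\end{equation}
When this holds,
\[
F'=\{p\in L\mid\Theta^{-1}(\hat p)(x)\in F\}\quad\text{and}\quad F=\{p\in L\mid\Theta(\hat p)(y)\in F'\}.
\]
Thus $F'$ depends only on $F$ and the $\mathcal U$-cell of $x$, while $F$ depends only on $F'$ and the $\mathcal V$-cell of $y$.

Fix $F\in\Irr(L)$. For $F'\in\Irr(L)$ let
\begin{align*}
U_{F'}&=\{x\in X\mid\Psi(F,x)\text{ has first coordinate }F'\},\\
V_{F'}&=\{y\in Y\mid\Psi^{-1}(F',y)\text{ has first coordinate }F\}.
\end{align*}
These are unions of cells, so they are clopen, and the nonempty sets $U_{F'}$ form a finite partition of $X$. The equation $\Psi(F,x)=(F',h(x))$ defines a bijection $h\colon U_{F'}\to V_{F'}$.

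It remains to see that $h$ is continuous. Given a clopen $W\subseteq Y$, choose $g\in L[Y]$ taking a value in $F'$ on $W$ and a value outside $F'$ elsewhere. By \eqref{psi}, $h(x)\in W$ if and only if $\Theta^{-1}(g)(x)\in F$, and this is a clopen condition on $x$. So $h$ is a continuous bijection of compact Hausdorff spaces, and hence a homeomorphism.
\end{proof}

We now turn to coding graphs. Camerlo and Gao \cite{CG} showed that homeomorphism of second countable Stone spaces is Borel complete, but we need a coding that can be decoded from a local homeomorphism. The ingredients of ours are familiar. Labelled trees of finite tuples come from \cite{FS}, the passage from trees to Stone spaces is in the spirit of \cite{CG}, and the use of Cantor--Bendixson ranks to mark points of a perfect set is as in Ketonen's work \cite{Ket}.

Let $T$ be the set of finite sequences from $\N\times\N$, which we call \emph{nodes}. Let $\overline T$ be the set of finite or infinite such sequences. The children of a node $s$ are written $sd$, for $d\in\N\times\N$.

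\begin{defn}
The \emph{tree sum} of a family $(Z_s)_{s\in T}$ of Stone spaces is the disjoint union of $\overline T$, called the \emph{spine}, and all the $Z_s$. The \emph{cone} $C_s$ consists of the members of $\overline T$ extending $s$, together with all $Z_u$ for nodes $u\supseteq s$. The topology is generated by the cones, the clopen subsets of the spaces $Z_s$, and the complements of these sets.
\end{defn}

Each $Z_s$ is a clopen subspace with its original topology. An infinite sequence has the cones of its initial segments as a neighbourhood base. A node $s$ has as a neighbourhood base the sets
\[
C_s\smallsetminus(Z_s\cup C_{sd_1}\cup\dots\cup C_{sd_k}).
\]
The tree sum is clearly Hausdorff with a clopen base. It is also compact. For if $C_s$ is not covered by finitely many members of a given open cover, then neither is some $C_{sd}$. Iterating from the root would give an infinite sequence none of whose basic neighbourhoods is finitely covered, which is absurd. Finally, every neighbourhood of a point of the spine contains a cone. In particular, the spine is a closed subspace without isolated points.

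For a space $X$, put $X^{(0)}=X$, let $X^{(n+1)}$ be the set of non-isolated points of $X^{(n)}$, and put $X^{(\omega)}=\bigcap_nX^{(n)}$. The points of $X^{[n]}=X^{(n)}\smallsetminus X^{(n+1)}$ are said to have \emph{rank $n$}. For $n\geq 1$ define
\[
O_n(X)=\bigl(X^{(\omega)}\cap\overline{X^{[n]}}\bigr)\smallsetminus\overline{X^{[n+1]}},
\qquad
\partial_n(X)=\overline{O_n(X)}\smallsetminus O_n(X).
\]
These operations are local: if $U\subseteq X$ is open, then $O_n(U)=U\cap O_n(X)$ and $\partial_n(U)=U\cap\partial_n(X)$.

For $n\geq1$, let $Y_n$ be the tree sum in which every $Z_s$ is the ordinal space $\omega^n+1$. The ranks of the points of $\omega^n+1$ are $0,\dots,n$. Thus $Y_n^{(\omega)}$ is the spine, and each of its points is a limit of points of rank $m$ exactly when $m\leq n$. Consequently $O_n(Y_n)$ is the spine, and $O_m(Y_n)$ is empty for $m\neq n$.

A \emph{pattern of length $\ell\geq0$} is the set $\{0,\dots,\ell-1\}$ equipped with two binary relations. Fix a bijection between patterns and positive integers, and identify each pattern with its number.

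\begin{defn}
Let $G=(\N,E)$ be a graph. The \emph{colour} $c_G(s)$ of a node $s=((v_0,k_0),\dots,(v_{\ell-1},k_{\ell-1}))$ is the pattern of length $\ell$ with relations $\{(i,j)\mid v_i=v_j\}$ and $\{(i,j)\mid v_i\mathrel Ev_j\}$. The \emph{space $X_G$ associated to $G$} is the tree sum of the spaces $Z_s=Y_{c_G(s)}$.
\end{defn}

\begin{lemma}\label{decode}
Let $G$ and $H$ be graphs on $\N$. If some open neighbourhood of the root of $X_G$ is homeomorphic to an open subset of $X_H$, then $G\cong H$.
\end{lemma}

\begin{proof}
Every cone of $X_G$ contains copies of $Y_n$ for arbitrarily large $n$. So each point of the spine of $X_G$ is a limit of points of every finite rank, and lies in no $O_n(X_G)$. By locality, $O_n(X_G)$ is therefore the union of the spines of those summands $Z_s$ with $c_G(s)=n$. It meets each summand in a closed set. Hence $\partial_n(X_G)$ consists of those points of the spine of $X_G$ all of whose basic neighbourhoods contain some $Z_s$ with $c_G(s)=n$.

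For $x\in X_G$ let $\Delta(x)=\{n\mid x\in\partial_n(X_G)\}$. This set is empty if $x$ lies in a summand. It is also empty if $x$ is an infinite sequence, because all nodes of a given colour have the same length. If $x$ is a node $s$, then $\Delta(s)$ contains only colours of proper extensions of $s$. It contains the colour of every child $s(v,k)$, since that colour does not depend on $k$. So the shortest patterns in $\Delta(s)$ are the colours of the children of $s$, and deleting the last point of any of them gives $c_G(s)$. By locality, any homeomorphism between open subsets of $X_G$ and $X_H$ preserves $\Delta$. It therefore takes nodes to nodes of the same colour, and in particular of the same length.

Write $s\approx s'$ if some such homeomorphism takes the node $s$ of $X_G$ to the node $s'$ of $X_H$. By hypothesis the two roots are related. Suppose $h$ witnesses $s\approx s'$, and let $v\in\N$. The nodes $s(v,k)$ converge to $s$ as $k\to\infty$. So for large $k$, the point $h(s(v,k))$ is defined and is a node in $C_{s'}$ of length one more than $s'$. That is, $s(v,k)\approx s'(v',k')$ for some $v'$ and $k'$. The same argument applies with $G$ and $H$ interchanged.

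Going back and forth, we obtain two enumerations $(v_i)$ and $(v'_i)$ of $\N$, possibly with repetitions, whose corresponding initial segments have the same patterns in $G$ and in $H$. Then $v_i\mapsto v'_i$ is a well-defined isomorphism from $G$ to $H$.
\end{proof}

The two halves combine to give the first of our main results.

\begin{thm}\label{main}
Let $A$ be a finitely generated algebra that is nonabelian, or more generally has a separating formula. Then for graphs $G$ and $H$ on $\N$,
\[
G\cong H\quad\text{if and only if}\quad A[X_G]\cong A[X_H],
\]
and a copy of $A[X_G]$ with underlying set $\N$ can be chosen continuously in $G$. Hence every quasivariety containing $A$ is Borel complete. In particular, every quasivariety with a nonabelian member is Borel complete.
\end{thm}

\begin{proof}
An isomorphism $e\colon G\to H$ induces, via $(v,k)\mapsto(e(v),k)$, an automorphism of $T$ carrying $c_G$ to $c_H$. So $X_G$ and $X_H$ are homeomorphic, and $A[X_G]\cong A[X_H]$. The converse follows from Proposition~\ref{local} and Lemma~\ref{decode}.

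For continuity, note that $A$ is countable and each $Y_n$ has countably many clopen sets. Fix an enumeration $(e_{n,i})_{i\in\N}$ of each $A[Y_n]$. A \emph{name} consists of a finite nonempty set $S\subseteq T$ closed under initial segments, together with $a_s\in A$ and $i_s\in\N$ for each $s\in S$. It denotes the element of $A[X_G]$ that, for each $s\in S$, equals $e_{c_G(s),i_s}$ on $Z_s$ and has constant value $a_s$ on
\[
C_s\smallsetminus\Bigl(Z_s\cup\bigcup_{sd\in S}C_{sd}\Bigr).
\]
Every element has a name, since by compactness each clopen set is a Boolean combination of finitely many of the sets generating the topology.

Whether a given equation holds between named elements depends only on the colours of the finitely many nodes occurring in the names. It is thus a clopen condition on $G$. List the names in order type $\omega$, independently of $G$. Retain the first name of each element of $A[X_G]$, and number the retained names in order. There are infinitely many, as $|A|\geq2$ and $X_G$ is infinite. This yields a copy of $A[X_G]$ on $\N$ in which each value of each operation is a locally constant function of $G$.

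A quasivariety containing $A$ contains $A[X_G]$, which is a subalgebra of a power of $A$. For the last assertion, any nonabelian algebra has a finitely generated nonabelian subalgebra, generated by witnesses $a,b,\bar c,\bar d$.
\end{proof}

For example, let $A=\{a,b,c\}$ be the kei in which $m_a$ and $m_b$ are the identity and $m_c$ exchanges $a$ and $b$. Then $a*c=c*c$ but $a*a\neq c*a$, so $A$ is nonabelian. The Boolean powers of this one kei thus witness the Borel completeness of keis, quandles, racks and left distributive algebras. For algebras satisfying $\Sigma$, take any nonabelian group with its multiplication and conjugation.

The keis constructed in \cite{BM} have orbits of size at most two under left multiplication. At the other extreme are the commutative keis, which have a single orbit. These are the distributive Steiner quasigroups, also known as Hall triple systems.

\begin{cor}
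The class of locally finite commutative keis is Borel complete.
\end{cor}

\begin{proof}
Hall's system of order $81$ \cite{Hal} is a commutative kei that fails the medial law $(a*b)*(c*d)=(a*c)*(b*d)$. Affine quandles satisfy this law, so Hall's system is nonabelian by Theorem~\ref{quasiaffine}. Its Boolean powers are locally finite commutative keis, and Theorem~\ref{main} applies.
\end{proof}

\section{Varieties of Racks are Borel Complete or Smooth}\label{racks}

Abelian racks can still be hard to classify. We shall use a second separating formula to show that a quasivariety of racks can avoid Borel completeness only if its members have the following form.

\begin{defn}
A quotient ring $R$ of $\Lambda$ is \emph{latin} if $1-t$ is a unit of $R$. We allow the zero ring. For latin $R$, let $\Sp_R$ be the class of racks isomorphic to $P\times\Aff(N)$ for some permutation rack $P$ and $R$-module $N$.
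\end{defn}

\begin{lemma}\label{split}
Let $R$ be latin. Then $\Sp_R$ is a variety. Two of its members $P\times\Aff(N)$ and $P'\times\Aff(N')$ are isomorphic if and only if $P\cong P'$ as racks and $N\cong N'$ as modules.
\end{lemma}

\begin{proof}
Write $a_N$ for the second coordinate of $a\in P\times\Aff(N)$. For $k\in\Z$, the permutation $m_b^k(m_am_b^{-1})m_b^{-k}$ fixes first coordinates and adds $t^k(1-t)(a_N-b_N)$ to second coordinates. Some integer combination of the $t^k(1-t)$ equals $1$ in $R$. Composing these permutations and their inverses accordingly gives a term $\mu(x,y,z)$ that equals $z$ on every permutation rack and $x-y+z$ on $\Aff(N)$ for every $R$-module $N$.

The element $\mu(a,b,b)$ has the first coordinate of $b$ and the second coordinate of $a$. So every subrack of $P\times\Aff(N)$ is a product of subracks of the factors. A subrack of $\Aff(N)$ containing $0$ is closed under $x-y+z$ and multiplication by $t^{\pm1}$, so is a submodule. Any other subrack is a translate of one of these. Thus $\Sp_R$ is closed under subalgebras. Applying the same reasoning to subracks of $P^2\times\Aff(N^2)$, every congruence is the product of a congruence of $P$ and a module congruence of $N$. So $\Sp_R$ is closed under quotients. It is clearly closed under products, and hence is a variety by Birkhoff's theorem.

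The factor $P$ is the quotient of $P\times\Aff(N)$ by the orbits of the group generated by the maps $m_am_b^{-1}$. The factor $\Aff(N)$ is the quotient by the relation $m_a=m_b$. So both are isomorphism invariants. Finally, let $h\colon\Aff(N)\to\Aff(N')$ be an isomorphism. After a translation, $h(0)=0$. From
\[
h((1-t)a+tb)=(1-t)h(a)+th(b)
\]
we see first that $h$ commutes with $t$ and with $1-t$, and then, since both are units, that $h$ is additive. So $N\cong N'$. The converse is clear.
\end{proof}

We need the standard passage from a rack to a quandle on the same set; see \cite{Bri}. In a rack $Q$ put $\sigma(a)=a*a$. From $m_{a*b}=m_am_bm_a^{-1}$ we get $m_{\sigma(a)}=m_a=m_{a\barstar a}$, and it follows that $a\mapsto a\barstar a$ is inverse to $\sigma$. Left distributivity gives $\sigma m_a=m_a\sigma$. Hence the term operations
\[
a\tr b=a*\sigma^{-1}(b),\qquad a\bartr b=a\barstar\sigma(b)
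\]
make $Q$ into a quandle $Q^\circ$. The map $\sigma$ is an automorphism of $Q^\circ$, and $\sigma(a)\tr b=a\tr b$. We have
\[
\sigma^j(a)*\sigma^k(b)=\sigma^{k+1}(a\tr b),\qquad \sigma^j(a)\barstar\sigma^k(b)=\sigma^{k-1}(a\bartr b).
\]
So by induction every rack term is equivalent to $\sigma^k(w)$ for some $k\in\Z$ and some term $w$ in $\tr$ and $\bartr$.

\begin{prop}\label{decomp}
If a quasivariety $\K$ of racks is not Borel complete, then $\K\subseteq\Sp_R$ for some latin ring $R$.
\end{prop}

\begin{proof}
By Theorem~\ref{main}, every $Q\in\K$ is abelian. So is $Q^\circ$, whose operations are terms of $Q$. By Theorem~\ref{quasiaffine}, we may regard $Q^\circ$ as a subquandle of some $\Aff(M)$. Consider the pp formula
\[
\phi(x,y,z)\colon\quad\exists w\ \bigl[\,w\tr x=x\tr(y\bartr(z\tr x))\,\bigr].
\]
In $\Aff(M)$, the equation in brackets is equivalent to
\begin{equation}\label{malcev}
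(1-t)w=(1-t)(x-y+z).
\end{equation}
Thus $\phi(a,b,b)$ and $\phi(b,b,c)$ hold for all $a,b,c\in Q$, with witnesses $a$ and $c$ respectively.

Let $A$ be the free algebra of $\K$ on $x,y,z$. The sets $\phi(a,A)$ have the common element $(y,y)$. By Theorem~\ref{main}, $\phi$ is not separating for $A$, so these sets are all equal. Since $\phi(y,y,z)$ holds, so does $\phi(x,y,z)$. A witness has the form $\sigma^k(w(x,y,z))$ with $w$ a term in $\tr$ and $\bartr$, and then $w(x,y,z)$ is also a witness. By freeness, this term satisfies \eqref{malcev} for all elements $x,y,z$ of every $Q\in\K$, under every embedding of $Q^\circ$ into an affine quandle.

By induction on terms, there are $\alpha,\beta,\gamma\in\Lambda$ with sum $1$ such that
\[
w(x,y,z)=\alpha x+\beta y+\gamma z
\]
in every affine quandle. At $t=1$ every quandle term is a projection, so $\alpha(1)=0$ or $\gamma(1)=0$. As the right side of \eqref{malcev} is symmetric in $x$ and $z$, we may interchange these variables in $w$ if necessary and assume that $\alpha(1)=0$. Then $1-t$ divides $\alpha$, so $R=\Lambda/(1-\alpha)$ is latin.

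Now fix $Q\in\K$ with $Q^\circ\subseteq\Aff(M)$. After translating $Q$ and shrinking $M$, we may assume that $0\in Q$ and that $Q$ generates the module $M$. Putting $y=z=0$ in \eqref{malcev} shows that $(1-t)(1-\alpha)$ annihilates $Q$, and hence $M$. So does its multiple $\alpha(1-\alpha)$. Therefore $\alpha$ acts idempotently, and
\[
M=(1-\alpha)M\oplus\alpha M.
\]
Here $t$ acts as the identity on the first summand, and the second is an $R$-module.

Put $P=(1-\alpha)Q$ and $N=\alpha Q$. Since $Q$ is closed under $w(x,y,y)=\alpha x+(1-\alpha)y$, we have $Q=P+N$. Both $P$ and $N$ contain $0$, so $P=Q\cap(1-\alpha)M$ and $N=Q\cap\alpha M$. In particular $N$ is a subquandle of $Q^\circ$. As $1-t$ is invertible on $\alpha M$, equation \eqref{malcev} gives $w(x,y,z)=x-y+z$ on $N$, so $N$ is a subgroup. It is closed under $0\tr x=tx$ and $0\bartr x=t^{-1}x$, so it is an $R$-module.

It remains to recover $*$. From $\sigma(a)\tr0=a\tr0$ we get $(1-t)\sigma(a)=(1-t)a$, and hence $\alpha\sigma(a)=\alpha a$. So $\sigma$ restricts to a permutation $\pi$ of $P=\{a\in Q\mid\alpha a=0\}$. Being an automorphism of $Q^\circ$, the map $\sigma$ commutes with $w$. For $p\in P$ and $n\in N$ this gives
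\[
\sigma(p+n)=\sigma(w(n,p,p))=\alpha\sigma(n)+(1-\alpha)\sigma(p)=\pi(p)+n.
\]
Finally, $a*b=a\tr\sigma(b)$, so
\[
(p+n)*(p'+n')=\pi(p')+\bigl((1-t)n+tn'\bigr).
\]
Thus $Q$ is the product of the permutation rack $(P,\pi)$ and $\Aff(N)$.
\end{proof}

We can now give the classification.

\begin{thm}\label{dichotomy}\leavevmode
\begin{enumerate}
\item If a variety of racks is contained in $\Sp_R$ for some finite latin principal ideal ring $R$, then it is smooth. If moreover it consists of quandles, it has only countably many countable members up to isomorphism. Every variety of racks not contained in such an $\Sp_R$ is Borel complete.
\item If a quasivariety of keis is contained in $\Sp_{\Z/n}$ for some odd $n$, where $t$ acts as $-1$, then it has only countably many countable members up to isomorphism. Every other quasivariety of keis is Borel complete.
\item Every quasivariety of quandles that is not locally finite is Borel complete.
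\end{enumerate}
\end{thm}

\begin{proof}
First let $R$ be a finite latin principal ideal ring. By Lemma~\ref{split}, a countable member $P\times\Aff(N)$ of $\Sp_R$ is classified by two invariants. One is the number of cycles of $P$ of each finite or infinite length. The other is the isomorphism type of $\Aff(N)$, for which there are countably many possibilities by Theorem~\ref{modules}(1). These invariants are Borel: the quotients described in the proof of Lemma~\ref{split} are obtained from the rack in a Borel way, and the isomorphism class of any one countable structure is Borel by Scott's theorem. So $\Sp_R$ is smooth. For a quandle, $P$ is trivial and is determined by its cardinality, which leaves countably many isomorphism types. This proves the upper bounds in (1) and (2).

Now let $\K$ be a variety of racks or a quasivariety of quandles, and suppose that $\K$ is not Borel complete. By Proposition~\ref{decomp}, $\K\subseteq\Sp_{R_0}$ for some latin $R_0$. Let $\mathcal N$ be the class of $R_0$-modules $N$ with $\Aff(N)\in\K$. It is a quasivariety of modules, and a variety if $\K$ is one. By Lemma~\ref{split}, $N\mapsto\Aff(N)$ is a continuous reduction of $\mathcal N$ to $\K$, so $\mathcal N$ is not Borel complete.

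Let $R$ be the quotient of $R_0$ by the ideal of elements annihilating every member of $\mathcal N$. Then $R$ is latin, and as a module it embeds in a product of members of $\mathcal N$. So $\mathcal N$ contains all free $R$-modules. If $N$ is an $R_0$-module and $P\times\Aff(N)\in\K$, then $N\in\mathcal N$, because $\Aff(N)$ is a quotient of this product and, when $P$ is trivial, also embeds in it. Hence $\K\subseteq\Sp_R$. We now identify $R$ in each of the three cases.

If $\K$ is a variety, then $\mathcal N$ is the class of all $R$-modules. By Theorem~\ref{modules}(1), $R$ is an Artinian principal ideal ring. An Artinian quotient of $\Lambda$ is finite, since it has finite length and a field finitely generated as a ring is finite. This proves (1).

If $\K$ consists of keis, then $\Aff(R)$ is a kei, so $t^2=1$ in $R$. Since $1-t$ is a unit, $t=-1$. Thus $R$ is a quotient of $\Z$ in which $2$ is a unit, that is, $R=\Z/n$ with $n$ odd. This proves (2).

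For (3), suppose that $R$ is infinite. Then $R$ is Noetherian but not Artinian, so it has a prime ideal $\mathfrak p$ that is not maximal. Choose $r\in R$ whose image in $R/\mathfrak p$ is neither zero nor a unit. The pp-definable subgroups $r^kR$ are strictly descending, because their images in $R/\mathfrak p$ are. The elementary class $\mathcal N$ contains $R^{(\omega)}$, so it is Borel complete by Theorem~\ref{modules}(2), a contradiction. Hence $R$ is finite. Trivial quandles and modules over a finite ring are locally finite, and therefore so is every member of $\K$.
\end{proof}

For instance, let $Q$ be $\Z/4$ with $a*b=2a-b$. Every member of the quasivariety generated by $Q$ is abelian. That quasivariety is nonetheless Borel complete, since $Q$ is not trivial, whereas every four-element kei in $\Sp_{\Z/n}$ with $n$ odd is trivial.

\section{Concluding remarks}

Proposition~\ref{local} is sharp in two respects. Finite generation cannot be dropped, since the countable atomless Boolean algebra is isomorphic to each of its countable Boolean powers. Nor can one conclude that $X$ and $Y$ are homeomorphic. Tyrer Jones \cite{TJ} constructed a nontrivial finitely generated group isomorphic to its own square, and such a group is necessarily nonabelian. We make no claim that our reductions are faithful in the sense of \cite{FS}. That stronger form of completeness has recently been established for Boolean algebras \cite{GHM}.

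Theorem~\ref{main} yields dichotomies outside the left distributive setting as well. A quasivariety of groups is Borel complete unless it consists of abelian groups of bounded exponent, in which case it has countably many countable members up to isomorphism by Pr\"ufer's theorem. Indeed, a quasivariety of unbounded exponent contains $\Z$, and hence all torsion-free abelian groups, so \cite{PS} covers the one case that Theorem~\ref{main} does not.

On the other hand, Theorem~\ref{dichotomy} depends on the bijectivity of left multiplication. The algebras with $a*b=f(b)$ for a function $f$ satisfying $f^3=f^2$ form a variety of left distributive algebras. Its members are in effect forests of rooted trees of height at most two, and their isomorphism relation is Borel but not smooth; compare \cite{FS}.

For quasivarieties of quandles our classification is incomplete. The proof of Theorem~\ref{dichotomy} reduces the remaining cases to quasivarieties of modules over finite latin rings that are not principal ideal rings. A positive answer to the following would extend the dichotomy to them.

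\begin{question}
Must a quasivariety of modules over a finite commutative ring be Borel complete if it has uncountably many countable members up to isomorphism?
\end{question}

\end{document}
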